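\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,lined]{algorithm2e}
\usepackage{xcolor}
\usepackage{mdframed}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{Def}[thm]{Definition}
\newmdenv[hidealllines=true,backgroundcolor=gray!20]{wrapper}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\init}{\mathtt{init}}
\newcommand{\update}{\mathtt{update}}
\newcommand{\repair}{\mathtt{repair}}
\newcommand{\nextround}{\mathtt{advance}}
\newcommand{\dsplit}{\mathtt{split}}

\title{Near-Optimal Dynamic Rounding\\ of Bipartite Fractional Matchings by Scheduling}
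\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of maintaining a matching of size $(1-\eps)\norm{\x}$ in the support of a changing fractional bipartite matching $\x$. Bhattacharya, Kiss, Sidford and Wajc (STOC 2024) gave three algorithms for this problem, one deterministic and two randomized, with update time $\eps^{-1}$ up to logarithmic factors. We give a short, self-contained proof of their theorem, in which the three results are three settings of one parameter in one algorithm. The algorithm spreads $\x$ over a schedule of near-matchings, and moves to the next of these whenever the current one is too small. An update costs the \emph{entire} schedule only $O(\log\eps^{-1})$ edges, so few moves are needed. The proof also gives slightly more: the high-probability bound improves by a $\log\log n$ factor, and the $\tilde O(\eps^{-1})$ expected bound holds against a fully adaptive adversary.
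\end{abstract}

\section{Introduction}

Many dynamic matching algorithms have two layers. The first maintains a \emph{fractional matching} of a graph $G=(V,E)$ on $n$ vertices, that is, a vector $\x\in\mathbb{R}^E_{\ge0}$ with $x(v):=\sum_{e\ni v}x_e\le 1$ for all $v\in V$. The second turns $\x$ into an integral matching whose size is close to $\norm{\x}:=\sum_e x_e$. This paper concerns the second layer, as formalized in \cite{BKSW24}.

\begin{wrapper}
\begin{Def}
A \emph{dynamic rounding algorithm} supports two operations.
\begin{itemize}
\item $\init(G,\x,\eps)$ supplies a graph, a fractional matching in it, and an accuracy $\eps$.
\item $\update(e,\nu)$ changes $x_e$ to $\nu$. The new $\x$ is promised to be a fractional matching.
\end{itemize}
After each operation, the algorithm must hold a matching $M\subseteq\supp(\x):=\{e\mid x_e>0\}$ with $|M|\ge(1-\eps)\norm{\x}$.
\end{Def}
\end{wrapper}

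An \emph{adaptive} adversary chooses each update after seeing the algorithm's whole state, while an \emph{output-adaptive} one sees only $M$. Even in bipartite graphs, $M$ may have to change by $\Omega(\eps^{-1})$ edges per update \cite[Fact 2.3]{BKSW24}. The main theorem of Bhattacharya, Kiss, Sidford and Wajc \cite[Theorem 1.2]{BKSW24} nearly matches this bound. For bipartite graphs it gives update time\footnote{As in \cite{BKSW24}, $\tilde O(\cdot)$ hides only factors polynomial in $\log\eps^{-1}$. Time bounds are amortized in the usual sense: $\init$ time $t_I$ and $\update$ time $t_U$ mean that $\init$ and the first $u$ updates together take time at most $t_I+u\cdot t_U$, for every $u\ge 0$.}
$\tilde O(\eps^{-1}\log n)$ deterministically, $\tilde O(\eps^{-1}(\log\log n)^2)$ with high probability (w.h.p.) against an adaptive adversary, and $\tilde O(\eps^{-1})$ in expectation against an output-adaptive adversary. In each case the $\init$ time is $O(\eps\cdot|\supp(\x)|)$ times the $\update$ time.

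Their proof combines a base algorithm, two reductions, three partial rounding algorithms and a sampling data structure. It is natural to ask: \emph{is there one simple algorithm behind all three bounds?} We show that there is.

\subsection{Our Contributions}

We prove the following theorem, which contains \cite[Theorem 1.2]{BKSW24}.

\begin{wrapper}
\begin{thm}\label{thm:main}
For $\eps\in(0,1/2]$, there are always-correct dynamic rounding algorithms for bipartite graphs with the following $\update$ times.
\begin{enumerate}
\item $O(\eps^{-1}\log\eps^{-1}\cdot\log(n/\eps))=\tilde O(\eps^{-1}\log n)$, deterministically.
\item $O(\eps^{-1}\log\eps^{-1}\cdot\log(\eps^{-1}\log n))=\tilde O(\eps^{-1}\log\log n)$, w.h.p., against an adaptive adversary.
\item $O(\eps^{-1}\log^2\eps^{-1})=\tilde O(\eps^{-1})$, in expectation, against an adaptive adversary.
\end{enumerate}
In each case the $\init$ time is $O(\eps\cdot|\supp(\x)|)$ times the $\update$ time.
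\end{thm}
\end{wrapper}

In item 2, one event of high probability covers the whole update sequence, however long. Stopping the algorithm if it overruns its time budget gives the form stated in \cite{BKSW24}, with a sure time bound and correctness w.h.p. Apart from standard word RAM operations, the only result we use without proof is Azuma's inequality.

We do not revisit the extensions to general graphs in \cite{BKSW24}. Also, the factor hidden by $\tilde O$ in item 1 is larger than in the explicit bound of \cite[Section 4.1]{BKSW24}, by at most $O(\log\eps^{-1})$.

\subsection{Our Approach in a Nutshell}

\noindent\textbf{The previous approach.}
The base algorithm of \cite{BKSW24} rounds $\x$ one binary digit at a time. At each of $L=O(\log(n/\eps))$ levels it splits a graph into two balanced halves, carries one to the next level, and discards the other. Each level is rebuilt on its own timer and gets a $1/L$ share of the error budget, which leads to update time $O(\eps^{-1}L^2)$. The three faster bounds come from first ``coarsening'' $\x$, in three different ways, so that fewer levels remain.

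\medskip\noindent\textbf{Keeping both halves.}
We keep both halves, and use one now and the other later. Divide the execution into \emph{rounds}. An edge whose value contains the digit $2^{-i}$ gets one \emph{ticket} in each block of $2^i$ rounds. A block splits its tickets evenly between its first and second half, so each ticket ends up in a single round. Without updates, the tickets of each round form a matching, of average size about $\norm{\x}$.

We make no attempt to repair this schedule after an update. We simply start the next round whenever $M$ is too small. If values have $b=O(\log\eps^{-1})$ significant digits, then an update affects $O(b)$ tickets, and we show that it costs $O(b)$ matching edges \emph{summed over all rounds}. A round is abandoned only when it is short of $\Omega(\eps\norm{\x})$ edges, and an average round uses about $\norm{\x}$ tickets. So an update pays for $O(b/\eps)$ tickets, each of which is split at most $L$ times. This gives item 1.

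\medskip\noindent\textbf{Skipping levels.}
For items 2 and 3, a ticket of a long block is thrown directly into a random sub-block of $2^k$ rounds, and so is split only $k$ times. One potential function bounds the resulting imbalance. Seeing the future schedule does not help the adversary, since a ticket is worth one edge in whichever round it lies.

\subsection{Related Work}

Earlier dynamic rounding algorithms include \cite{ACCSW18,Waj20,BK21}. Later work extends rounding to general and weighted graphs, with $\mathrm{poly}(\eps^{-1},\log n)$ update time \cite{CST25,Dud24,Che26}. We know of no other proof of the theorem of \cite{BKSW24}.

Several of our ingredients are borrowed. Balanced splitting is the Euler partition technique of Gabow \cite{Gab76}, and its use for digit-by-digit rounding appears in Cohen's flow rounding \cite{Coh95}. For $k=L$, our first round is essentially the static algorithm of \cite{BKSW24}. That paper also partitions the support into many parts so that a few deletions cannot damage them all, and one of its partitions is random. Wajc \cite{Waj20} had earlier used edge colorings against adaptive adversaries. Serving fixed rates by a sequence of matchings, through nested periods or recursive halving, is familiar from switch scheduling \cite{GH97,Szy09}. What we add is to generate such a schedule from a \emph{changing} vector, and to bound the damage to all its rounds at once.

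\subsection{Paper Outline}
Section~\ref{sec:prelims} fixes notation. Section~\ref{sec:alg} presents and analyzes the algorithm, which already gives item 1 of Theorem~\ref{thm:main}. Section~\ref{sec:random} handles the random throws and completes the proof.

\section{Preliminaries}\label{sec:prelims}

\noindent\textbf{Assumptions and Model.}
The graph $G$ is bipartite. We take $\eps\le1/8$ to be a power of two and prove approximation ratio $1-6\eps$. Rescaling $\eps$ by a constant then gives Theorem~\ref{thm:main}. Following \cite{BKSW24}, we use a word RAM in which arithmetic, addressing and random draws on $O(\log(n/\eps))$ bits take constant time. In this model, the leading binary digit of a number can be found in constant time \cite{FW93}, and arrays need no initialization \cite[Exercise 2.12]{AHU74}.

\paragraph{Notation.}
Let $y^+:=\max(y,0)$. For a collection $X$ of edges, possibly parallel, $X(v)$ is the number of them incident to $v$. We let $*$ be a formal extra vertex incident to every edge, so that $X(*)=|X|$ and $x(*)=\norm{\x}$. We write $m$ for the initial size of $\supp(\x)$, or $1$ if it is empty.

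\paragraph{Binary Encoding.}
Let $b:=1+\log_2\eps^{-1}$ and $L:=\lceil\log_2(n^2/\eps)\rceil$. Obtain $z_e$ from $(1-\eps)x_e$ by keeping the $b$ consecutive binary digits that start at the leading one, and then dropping all digits of value below $2^{-L}$. For $0\le i\le L$, let $E_i$ be the set of edges $e$ for which $z_e$ contains the digit $2^{-i}$. Thus $\z=\sum_i2^{-i}\mathbf 1_{E_i}$, and each edge lies in at most $b$ of the sets $E_i$.

\begin{obs}\label{obs:z}
We have $\supp(\z)\subseteq\supp(\x)$, and $z(v)\le1-\eps$ for all $v\in V$. If $\norm{\x}\ge1$, then $\norm{\z}\ge(1-3\eps)\norm{\x}$.
\end{obs}
\begin{proof}
All claims follow by summing $(1-\eps)^2x_e-\eps/n^2\le z_e\le(1-\eps)x_e$ over edges.
\end{proof}

\subsection{The $\dsplit$ Subroutine}

\begin{prop}\label{prop:split}
There is a linear-time deterministic algorithm $\dsplit$ that partitions the edges of a bipartite multigraph into $(X',X'')$ with $|X'|\ge|X''|$ and $|X'(v)-X''(v)|\le1$ for all $v\in V$.
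\end{prop}
\begin{proof}
At each vertex, pair up the incident edges, leaving at most one over. An edge has at most one partner at each endpoint, so the pairs link the edges into paths and cycles. The cycles are even, because consecutive links lie on opposite sides of the graph. Color each path and cycle alternately with two colors. Every pair then gets both colors. Output the larger color class first.
\end{proof}

\section{Rounding by Scheduling}\label{sec:alg}

In this section we give the algorithm, and bound its running time in terms of a single ``noise'' quantity, which is zero when no randomness is used.

\subsection{The Algorithm}

Rounds are numbered $0,1,2,\dots$. For $0\le i\le L$, a \emph{block of level $i$} is a set of rounds $I=\{a2^i,\dots,(a+1)2^i-1\}$, where $a\ge0$ is an integer. If $i>0$, its first and second halves are denoted $I'$ and $I''$. We identify round $t$ with the block $\{t\}$. A block is \emph{opened} when its first round starts, and is \emph{current} while it contains the current round.

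A \emph{ticket} is a copy of an edge. When opened, a block $I$ of level $i$ issues a set $A_I$ of new tickets, one for each edge then in $E_i$. What happens next depends on a parameter $k\in\{1,\dots,L\}$. A block of level above $k$ throws its tickets into random sub-blocks of level $k$. Any other block adds its tickets to the set $F_I$ that it has received from above, and splits the union $B_I$ between its halves. Finally, round $t$ builds $M$ greedily from $B_t$. All of these sets start empty. Algorithm~\ref{alg:main} gives the details.

\begin{algorithm}[t]
\caption{Rounding by Scheduling, with parameter $k$}\label{alg:main}
\SetKwProg{Fn}{function}{}{}
\Fn{$\init(G,\x,\eps)$}{
  Compute $\z$, $\norm{\z}$ and the sets $E_i$, set $M\gets\emptyset$ and $t\gets-1$, and call $\repair()$\;
}
\BlankLine
\Fn{$\update(e,\nu)$}{
  Set $x_e\gets\nu$, and adjust $z_e$, $\norm{\z}$ and the sets $E_i$\;
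  \lIf{$\nu=0$}{remove $e$ from $M$, if present}
  Call $\repair()$\;
}
\BlankLine
\Fn{$\repair()$}{
  \lWhile{$\norm{\z}>1$ and $|M|<(1-3\eps)\norm{\z}$}{call $\nextround()$}
  \lIf{$M=\emptyset$ and $\supp(\x)\ne\emptyset$}{add any edge of $\supp(\x)$ to $M$}
}
\BlankLine
\Fn{$\nextround()$}{
  $t\gets t+1$ and $M\gets\emptyset$\;
  \ForEach{block $I$ whose first round is $t$, in decreasing order of level $i$}{
    $A_I\gets$ one new ticket for each edge of $E_i$\;
    \eIf{$i>k$}{
      Throw each ticket of $A_I$ into $F_K$, for an independent uniformly random block $K\subset I$ of level $k$\;
    }{
      $B_I\gets F_I\cup A_I$\;
      \lIf{$i>0$}{$(F_{I'},F_{I''})\gets\dsplit(B_I)$}
    }
  }
  \ForEach{ticket in $B_t$}{
    Add its edge to $M$ if the edge is in $\supp(\x)$ and both endpoints are unmatched\;
  }
}
\end{algorithm}

\medskip\noindent\textbf{Noise.}
For a block $K$ of level $k$ and $v\in V\cup\{*\}$, let
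\begin{equation}\label{eq:Z}
Z_K(v):=F_K(v)-\sum_{J\supsetneq K}\frac{|K|}{|J|}\,A_J(v).
\end{equation}
This is the number of tickets at $v$ thrown into $K$ so far, minus the sum of their probabilities of landing there. It no longer changes once $K$ is opened. We tolerate deviations up to $\Delta:=\eps2^k$, and call the rest the \emph{noise}:
\[
R(v):=\sum_K\big(|Z_K(v)|-\Delta\big)^+,\qquad R:=\sum_{v\in V\cup\{*\}}R(v).
\]
Let $N$ be the number of tickets issued so far. The following theorem holds for every outcome of the throws, so its proof involves no probability.

\begin{thm}\label{thm:schedule}
Algorithm~\ref{alg:main} maintains a matching $M\subseteq\supp(\x)$ with $|M|\ge(1-6\eps)\norm{\x}$. If $R\le\eps N+D$ throughout, for some $D\ge0$, then $\init$ and the first $u$ updates take total time
\[
O\big(bk\cdot(m+u/\eps)+kD/\eps\big).
\]
\end{thm}

For $k=L$ nothing is thrown and $R=0$, so this gives item 1 of Theorem~\ref{thm:main}.

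\subsection{Proof of Theorem~\ref{thm:schedule}: Charging Rounds to Updates}

\noindent\textbf{Conventions and notation.}
Fix any moment outside a call to $\nextround$, after round $0$ has started. Let $T$ be the current round, and let $u$ be the number of updates so far, including one in progress. For $t<T$, let $\z^t$ and $M^t$ be the values of $\z$ and $M$ at the end of round $t$, and put $S:=\sum_{t<T}\norm{\z^t}$. The loop condition in $\repair$ gives
\begin{equation}\label{eq:upper}
T\le S\qquad\text{and}\qquad\sum_{t<T}|M^t|\le(1-3\eps)S.
\end{equation}
Our goal is a lower bound on the last sum, which will force $S$ to be small.

A ticket for $e$ issued by $J$ is \emph{stale} if, by the fixed moment, $e$ has been updated while $J$ was current. Otherwise it is \emph{valid}. Let $A_J^{\rm val}$ and $A_J^{\rm st}$ be the valid and stale tickets in $A_J$, and let $P$ be the set of all stale tickets. We begin with some bookkeeping.

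\begin{obs}\label{obs:book}
The following hold.
\begin{enumerate}
\item[(a)] $|P|\le bu$.
\item[(b)] $\sum_{J\ni t}A^{\rm val}_J(v)/|J|\le z^t(v)$ for all $t<T$ and $v\in V\cup\{*\}$.
\item[(c)] $\sum_{t<T}\sum_{J\ni t}|A_J|/|J|\ge S-bu$.
\item[(d)] $N\le S+b(m+2u)$.
\end{enumerate}
\end{obs}
\begin{proof}
If the current block of level $i$ issued a ticket for $e$, and $e$ has not been updated since, then $e$ is still in $E_i$. This gives (b). It also shows that an edge has at most $b$ such tickets at any time, which gives (a).

For (c), suppose that $e\in E_i$ at the end of round $t$, but the level-$i$ block $J\ni t$ issued no ticket for $e$. Then some update put $e$ into $E_i$ while $J$ was current. There are at most $bu$ such pairs $(e,J)$, and each contributes $1/|J|$ to $\norm{\z^t}$ for at most $|J|$ rounds $t$.

For (d), summing (b) over $t<T$ with $v=*$ shows that blocks that are no longer current issued at most $S$ valid tickets. Current blocks issued at most $b\,|\supp(\x)|\le b(m+u)$ valid tickets. Now add (a).
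\end{proof}

Next we show that the finished rounds received enough tickets. The reason is that $\dsplit$ sends the larger part to the earlier half.

\begin{lem}[Enough tickets]\label{lem:supply}
$\sum_{t<T}|B_t|\ge(1-\eps)S-bu-R(*)$.
\end{lem}
\begin{proof}
For a block $I$ of level at most $k$, define its surplus
\[
\mu_I:=\frac{|F_I|}{|I|}-\sum_{J\supsetneq I}\frac{|A_J|}{|J|},
\qquad\text{which equals}\quad
\frac{|B_I|}{|I|}-\sum_{J\supseteq I}\frac{|A_J|}{|J|}\quad\text{if $I$ has been opened.}
\]
So if $I$ has been opened and has positive level, then $\mu_I=(\mu_{I'}+\mu_{I''})/2$ and $\mu_{I'}\ge\mu_{I''}$.

We claim that if $Q=I\cap[0,T)$ is nonempty, then the mean of $\mu_t$ over $t\in Q$ is at least $\mu_I$. This is trivial at level $0$. At higher levels, a fraction $\theta\ge1/2$ of $Q$ lies in $I'$, so by induction the mean is at least $\theta\mu_{I'}+(1-\theta)\mu_{I''}\ge\mu_I$.

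For a block $K$ of level $k$ we have $\mu_K=Z_K(*)/|K|\ge-\eps-(|Z_K(*)|-\Delta)^+/|K|$. Applying the claim to all such blocks gives $\sum_{t<T}\mu_t\ge-\eps T-R(*)$. The lemma now follows from $|B_t|=\mu_t+\sum_{J\ni t}|A_J|/|J|$, Observation~\ref{obs:book}(c) and $T\le S$.
\end{proof}

Tickets of the same round may collide at a vertex, since different levels were issued from different versions of $\z$. The next lemma shows that a stale ticket causes at most one collision at each endpoint, over all rounds together.

\begin{lem}[Few collisions]\label{lem:collide}
$\sum_{t<T}(B_t(v)-1)^+\le P(v)+R(v)$ for every $v\in V$.
\end{lem}
\begin{proof}
For an opened block $I$ of level at most $k$, define an allowed rate and the excess over it:
\[
\sigma_I:=\eps+\sum_{J\supseteq I}\frac{A^{\rm val}_J(v)}{|J|},\qquad
X_I:=\Big(B_I(v)-\big\lceil|I|\,\sigma_I\big\rceil\Big)^+.
\]
For $t<T$, Observations~\ref{obs:z} and~\ref{obs:book}(b) give $0<\sigma_t\le1$, so $X_t=(B_t(v)-1)^+$. We bound the total excess of each level, from level $k$ down to level $0$.

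For an opened block $K$ of level $k$, dropping the ceiling and using \eqref{eq:Z} gives
\[
X_K\le\big(Z_K(v)-\Delta\big)^++\sum_{J\supseteq K}\frac{|K|}{|J|}\,A^{\rm st}_J(v).
\]
Each $J$ contains $|J|/|K|$ blocks of level $k$. So the total excess of level $k$ is at most $R(v)$ plus the number of stale tickets at $v$ issued at levels $k$ and above.

Now let $I$ be an opened block of level $i\in\{1,\dots,k\}$, and put $c:=\lceil|I|\sigma_I/2\rceil$. An opened half $H$ of $I$ has $\lceil|H|\sigma_H\rceil=c+A^{\rm val}_H(v)$, and hence
\[
X_H\le\big(F_H(v)-c\big)^++A^{\rm st}_H(v).
\]
The integers $F_{I'}(v)$ and $F_{I''}(v)$ differ by at most one, so both are at least $c$ or both are at most $c$. Since $2c\ge\lceil|I|\sigma_I\rceil$, we get
\[
\big(F_{I'}(v)-c\big)^++\big(F_{I''}(v)-c\big)^+=\big(B_I(v)-2c\big)^+\le X_I.
\]
So the total excess of level $i-1$ is at most that of level $i$, plus the number of stale tickets at $v$ issued at level $i-1$. Summing over $i$ proves the lemma.
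\end{proof}

It remains to bound the work per ticket and to combine the lemmas.

\begin{lem}\label{lem:time}
The time spent up to the fixed moment is $O(k(N+1)+T+b(m+u))$.
\end{lem}
\begin{proof}
Keep $\supp(\x)$ and the sets $E_i$ as doubly linked lists, at a cost of $O(b)$ per initial edge and per update. Keep the sets $F_I$ as lists, in an array indexed by the position of $I$ within its level-$L$ block, and empty each list after use. A ticket is issued once, thrown at most once, split at most $k$ times and scanned at most once. Removals from $M$ are charged to insertions. Rounds $1,\dots,T$ open at most $\sum_iT/2^i\le2T$ blocks. In round $0$ we skip the levels $i>k$ with $E_i=\emptyset$, using a bit mask of the nonempty sets $E_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:schedule}]
By construction, $M$ is a matching in $\supp(\x)$. When $\repair$ returns, $M$ is nonempty unless $\x=0$, which suffices if $\norm{\x}\le1$. Otherwise $|M|\ge(1-3\eps)\norm{\z}$, by the loop condition or because $\norm{\z}\le1\le|M|$. Then $|M|\ge(1-6\eps)\norm{\x}$ by Observation~\ref{obs:z}.

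Before round $0$ starts, the time spent is $O(b(m+u))$. So fix a later moment, as above. For $t<T$, the edge of a valid ticket in $B_t$ stays in $\supp(\x)$ throughout round $t$. Such a ticket therefore contributes an edge to $M^t$, unless an earlier ticket of $B_t$ took one of its endpoints. This happens to at most $(B_t(v)-1)^+$ tickets at each vertex $v$. No ticket lies in two of the sets $B_t$, so Lemmas~\ref{lem:supply} and~\ref{lem:collide}, with $\sum_{v\in V}P(v)=2|P|\le 2bu$, give
\[
\sum_{t<T}|M^t|\ \ge\ \sum_{t<T}|B_t|-|P|-\sum_{v\in V}\sum_{t<T}\big(B_t(v)-1\big)^+\ \ge\ (1-\eps)S-4bu-R.
\]
Comparing with \eqref{eq:upper}, and then using $R\le\eps N+D$ and Observation~\ref{obs:book}(d), we obtain
\[
2\eps S\ \le\ 4bu+R\ \le\ 4bu+\eps S+\eps b(m+2u)+D.
\]
Hence $S=O(b(m+u/\eps)+D/\eps)$, and the same bound holds for $T$ and $N$. The fixed moment was arbitrary, so in particular the loop in $\repair$ terminates. Lemma~\ref{lem:time} gives the running time.
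\end{proof}

\section{Random Throws: a Shortcut through the Levels}\label{sec:random}

We now show that the noise is negligible already for $k$ of order $\log\eps^{-1}$. We use Azuma's inequality \cite{Azu67} in the following form. If $Y_0=0,Y_1,\dots$ is a supermartingale with $|Y_j-Y_{j-1}|\le c$ for all $j$, then $\Pr[Y_j\ge a]\le\exp(-a^2/(2c^2j))$ for all $a>0$.

\begin{lem}\label{lem:noise}
Let $\ell\ge1$ and suppose that $2^k\ge\ell\eps^{-4}$. For every adaptive adversary there is a nonnegative integer random variable $D$ such that $R\le\eps N+D$ throughout, and $\E[D]=O(\eps)\cdot e^{-\ell/1600}$.
\end{lem}
\begin{proof}
The function $h(y):=\sqrt{y^2+\Delta^2}-\Delta$ satisfies
\[
h(0)=0,\qquad h(y)\ge(|y|-\Delta)^+,\qquad|h'|\le1,\qquad h''\le1/\Delta.
\]
So the potential $\Phi:=\sum_{K}\sum_{v\in V\cup\{*\}}h(Z_K(v))$ starts at zero and is always at least $R$. View the tickets of levels above $k$ as issued and thrown one at a time. Nothing else changes \eqref{eq:Z}. Let $\Phi_j$ and $R_j$ be the values after $j$ throws, or the final values if there are fewer throws.

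Condition on everything before the $j$-th throw, including its ticket and the issuing block $J$, and put $q:=2^k/|J|$. The throw affects three indices $v$: the ticket's endpoints and $*$. For each of these, and each level-$k$ block $K\subset J$, it adds $\xi_K:=\mathbf 1[K\text{ is chosen}]-q$ to $Z_K(v)$. The throw uses fresh randomness, so $\E[\xi_K]=0$. Moreover, $\sum_K|\xi_K|\le2$ and $\sum_K\xi_K^2=1-q\le1$. By the Lipschitz bound and Taylor's theorem,
\[
|\Phi_j-\Phi_{j-1}|\le6\qquad\text{and}\qquad\E[\Phi_j-\Phi_{j-1}\mid\text{past}]\le\frac{3}{2\Delta}\le\frac\eps2,
\]
where we used $\Delta\ge\ell\eps^{-3}$. Azuma's inequality for $Y_j=\Phi_j-\eps j/2$, with $c=7$, now gives
\[
\Pr[R_j>\eps j]\le e^{-2\alpha j},\qquad\text{where }\alpha:=\eps^2/800.
\]
For $j\le\Delta$ we even have $R_j=0$, since $|Z_K(v)|\le j$.

Let $j^*$ be the supremum of all $j$ with $R_j>\eps j$, or $0$ if there are none, and put $D:=6j^*$. After $j\le N$ throws, either $j>j^*$ and $R_j\le\eps N$, or $j\le j^*$ and $R_j\le\Phi_j\le6j\le D$. Finally,
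\[
\E[j^*]\le\sum_{j>\Delta}je^{-2\alpha j}\le e^{-\alpha\Delta}\sum_{j\ge1}je^{-\alpha j}=O(\eps^{-4})\cdot e^{-\alpha\Delta}.
\]
Since $\alpha\Delta\ge\ell/(800\eps)\ge(\ell+\eps^{-1})/1600$, this is $O(\eps)\cdot e^{-\ell/1600}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg:main} and apply Theorem~\ref{thm:schedule}. For item 1 take $k=L$, so that the algorithm is deterministic and $D=0$. For the other items take $k=\min\{L,\lceil\log_2(\ell\eps^{-4})\rceil\}$. If $k=L$ then again $D=0$, and otherwise Lemma~\ref{lem:noise} applies.

For item 2 take $\ell=1600\,C\ln n$, for any desired constant $C\ge1$. Then $k=O(\log(\eps^{-1}\log n))$ and $\Pr[D>0]\le\E[D]=O(n^{-C})$. For item 3 take $\ell=1$. Then $k=O(\log\eps^{-1})$ and $\E[kD/\eps]=O(k)$.

In all three cases, $\init$ and the first $u$ updates take time $O(bk\cdot m)+u\cdot O(bk/\eps)$: always, w.h.p.\ for all $u$ at once, and in expectation, respectively. As $b=O(\log\eps^{-1})$, these are the claimed $\init$ and $\update$ times.
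\end{proof}

\end{document}
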